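\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1}.\ }{\hfill$\boxtimes$\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ccF}{\overline{\mathcal{F}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}

\begin{document}

\title{A short proof of explicit lower bounds\\ for rational points near planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is to give a short, self-contained proof of the lower bound of Beresnevich and Zorin for the number of rational points near a planar curve, in its full range and with better constants. The only result used beyond calculus is Minkowski's theorem on successive minima. The quantitative non-divergence theorem of Kleinbock and Margulis is replaced by a single extremal choice, made in a lattice and its dual at the same time. We also prove the accompanying covering theorem, after correcting one of its hypotheses.
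\end{abstract}

\section{Introduction}

How many rational points of bounded denominator must lie close to a curved arc? We begin with the notation needed to make this question precise, which is that of \cite{BZ}. Let $I$ be a compact interval and $c_2\ge c_1>0$. Write $\cF(I;c_1,c_2)$ for the class of $f\in C^2(I)$ with $c_1\le|f''|\le c_2$, and $\ccF(I;c_1,c_2)$ for the class of their uniform limits. For $Q>1$, $\delta>0$, $c\ge0$ and an interval $J\subset I$ put
$$
\cR^c_f(Q,\delta,J):=\left\{(q,p_1,p_2)\in\N\times\Z^2:
\begin{array}{l}
cQ<q\le Q,\quad \gcd(q,p_1,p_2)=1,\\[0.3ex]
p_1/q\in J,\quad |f(p_1/q)-p_2/q|\le\delta/Q
\end{array}\right\}.
$$
The quantity to be estimated is $N_f(Q,\delta,J):=\#\cR^0_f(Q,\delta,J)$. Its expected order is $\delta Q^2|J|$, where $|\cdot|$ denotes Lebesgue measure.

Let us recall what is known. Upper bounds are due to Huxley \cite{Hux} and to Vaughan and Velani \cite{VV}. Beresnevich, Dickinson and Velani \cite{BDV} proved the expected lower bound for $C^3$ curves in the range $\delta\gg Q^{-1}$, which is best possible. Beresnevich and Zorin \cite[Theorem~1]{BZ} made it explicit, uniform in $J$ and valid throughout $\ccF(I;c_1,c_2)$. These two proofs, like the later ones for curves and manifolds in $\R^n$ \cite{BVVZ,BD}, rest on the non-divergence theorem of Kleinbock and Margulis \cite{KM}. That theorem is proved by an induction over flags of sublattices combined with a covering theorem, or by means of Harder--Narasimhan filtrations \cite{dS}. Fourier analysis gives asymptotic formulae, but in smaller ranges: Huang \cite{Hua} needs $\delta\gg Q^{-2/3}$ for $f\in\ccF(I;c_1,c_2)$, and $\delta>Q^{-1+\eta}$ with $\eta>0$ when $f''$ is Lipschitz.

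Here we prove the lower bound directly. Our constants are
\begin{equation}\label{const}
\kappa:=c_2/c_1,\qquad \gamma:=2^{-24}\kappa^{-2},\qquad K:=(1+c_2)\gamma^{-2}.
\end{equation}

\begin{theorem}\label{t1}
Let $f\in\ccF(I;c_1,c_2)$. Suppose that the interval $J\subset I$ and the numbers $Q>1$ and $0<\delta\le1$ satisfy
\begin{equation}\label{hyp1}
\delta Q\ge K\qquad\text{and}\qquad \gamma Q\min\{|J|,\,c_1|J|^2\}\ge8.
\end{equation}
Then
$$
N_f(Q,\delta,J)\ge\frac{\gamma}{8K}\,\delta Q^2|J|.
$$
\end{theorem}

Under one more condition these points are well spread. Let $\Delta^c_f(Q,\delta,J,\rho)$ be the union of the intervals $[p_1/q-\rho,\,p_1/q+\rho]$ over $(q,p_1,p_2)\in\cR^c_f(Q,\delta,J)$.

\begin{theorem}\label{t2}
In addition to the hypotheses of Theorem~\ref{t1}, suppose that
\begin{equation}\label{hyp2}
\max\left\{\frac{\delta Q|J|}{K},\ \frac{c_1\gamma K|J|^2}{\delta}\right\}\ge1.
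\end{equation}
Then
$$
\big|\Delta^{\gamma^2}_f(Q,\delta,J,\rho)\cap J\big|\ge\tfrac12|J|\qquad\text{for}\quad \rho:=\frac{K}{\gamma\delta Q^2}.
$$
\end{theorem}

The results of \cite{BZ} are expressed through the constants
$$
\hat E:=\frac{3^62^5\kappa}{\min\{1,\sqrt{c_1}\}},\qquad c_0:=\frac{1}{2^{13}\hat E^6c_2},\qquad C_1:=\frac{\kappa}{2c_0^2},\qquad C_2:=\Big(\frac{c_2C_1}{2c_0}\Big)^{1/3}.
$$
Comparing these with \eqref{const} gives the following statement. Its first part is exactly the main theorem \cite[Theorem~1]{BZ}.

\begin{corollary}\label{cor}
Let $f\in\ccF(I;c_1,c_2)$, let $J\subset I$ be an interval with $|J|\le\frac12$, and let $Q>1$ and $\delta\le1$ satisfy $\delta Q^2|J|\ge8C_1$ and $\delta Q\ge C_2$. Suppose that one of the conditions
$$
{\rm(a)}\quad Q\ge\frac{128}{c_0c_1^2}|J|^{-3},\qquad\qquad
{\rm(b)}\quad \frac{c_0^2}{c_2}\delta^{-2}\ge Q\ge\frac{16}{c_0c_1^2}|J|^{-2}
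$$
holds. Then $N_f(Q,\delta,J)\ge\delta Q^2|J|/(4C_1)$. In case {\rm(a)} we also have
$$
\big|\Delta^{c_0}_f\big(Q,\delta,J,C_1(\delta Q^2)^{-1}\big)\cap J\big|\ge\tfrac12|J|.
$$
\end{corollary}

In \cite[Theorem~2]{BZ} (we refer to the arXiv version) the last inequality is asserted in case (b) too, and the counting theorem is deduced from it. Example~\ref{ex} below shows that this inequality is false in case (b), and that a condition of the shape \eqref{hyp2} is needed. Our proof of the counting theorem does not pass through it. The applications to metric Diophantine approximation in \cite{BZ} are not affected, since there $J$ is fixed and $Q\to\infty$, so that (a) holds.

\medskip

The proof has two ideas. As in the papers above, we attach a lattice in $\R^3$ to each $x\in J$ and must show that it seldom has a very short vector. Among the very short vectors of the lattice \emph{and of its dual}, we choose one that stays fairly short on the longest interval about $x$. A cross product shows that the chosen intervals cover no point more than twice. Thus no induction and no covering theorem are required. Secondly, the class $\cF(I;c_1,c_2)$ is invariant under vertical translations. So it is enough to count points in the thinnest strips, $\delta\asymp Q^{-1}$, and then to stack such strips.

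The other ingredients are known. Maximal intervals on which a lattice vector stays short come from the work of Margulis and Dani on unipotent flows; see \cite{Mar} and, for dimension three, \cite{DM}. Lemma~\ref{growth} is a form of the $(C,\frac12)$-good property of \cite{KM}, and does the work of \cite[\S\S4.2--4.3]{BZ}. Up to constants, Theorem~\ref{t3} is an instance of the estimate of \cite{KM}; our contribution is its proof. The reduction in \S\ref{s2} is that of \cite[\S3]{BZ}. Lemma~\ref{detect} follows the method of \cite[\S2]{BVVZ} for detecting rational points; duality is used for this purpose in \cite{BD}.

\section{Reduction to $C^2$ functions}\label{s2}

Fix $f\in\ccF(I;c_1,c_2)$, $Q$, $\delta$ and $J$. Only finitely many integer triples satisfy $0<q\le Q$, $p_1/q\in J$ and $|f(p_1/q)-p_2/q|\le\delta/Q+1$. Hence there is $\eta\in(0,1)$ such that none of them has $\delta/Q<|f(p_1/q)-p_2/q|\le\delta/Q+\eta$. Choose $g\in\cF(I;c_1,c_2)$ with $\sup_I|f-g|\le\eta$. Then $\cR^c_g(Q,\delta,J)\subset\cR^c_f(Q,\delta,J)$ for every $c\ge0$. It therefore suffices to prove Theorems~\ref{t1} and~\ref{t2} for $f\in\cF(I;c_1,c_2)$, which we assume from now on.

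\section{An explicit estimate for short vectors}\label{s3}

\subsection{Statement of the result}

In this section $J\subset I$ is a compact interval, and $T$ and $L$ are real numbers with
\begin{equation}\label{TL}
1\le L\le T,\qquad T\min\{|J|,\,c_1|J|^2\}\ge8,\qquad \max\{L|J|,\ c_1T|J|^2/L\}\ge1.
\end{equation}
For Theorem~\ref{t1} only $L=1$ is needed, and then the third condition follows from the second. For $x\in J$ define linear maps $G_x$ and $G_x^*$ of $\R^3$ by
$$
G_x\begin{pmatrix}q\\p_1\\p_2\end{pmatrix}
=\begin{pmatrix}q/T\\ L(p_1-qx)\\ \frac TL\big(p_2-qf(x)-f'(x)(p_1-qx)\big)\end{pmatrix},
\qquad
G_x^*\begin{pmatrix}b_0\\b_1\\b_2\end{pmatrix}
=\begin{pmatrix}T\big(b_0+b_1x+b_2f(x)\big)\\ \big(b_1+b_2f'(x)\big)/L\\ Lb_2/T\end{pmatrix}.
$$
Let $\|\cdot\|$ be the supremum norm and put $\ve:=2^{-20}\kappa^{-2}=16\gamma$.

\begin{theorem}\label{t3}
Assume \eqref{TL}. Let $\cB$ be the set of $x\in J$ for which $G_x\Z^3$ or $G_x^*\Z^3$ contains a non-zero vector of norm less than $\ve$. Then $|\cB|\le\frac14|J|$.
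\end{theorem}

\subsection{Properties of two families of functions}

For $\vv a\in\Z^3\setminus\{\vv 0\}$ we call $x\mapsto G_x\vv a$ a \emph{path of the first kind} and $x\mapsto G^*_x\vv a$ a \emph{path of the second kind}. The path is \emph{primitive} if $\vv a$ is. Both matrices are triangular with determinant $1$, so paths never vanish. Expanding the scalar product gives $G_x\vv a\cdot G^*_x\vv b=\vv a\cdot\vv b$, so each matrix is the inverse transpose of the other. Consequently
\begin{equation}\label{cross}
G_x\vv a\times G_x\vv b=G_x^*(\vv a\times\vv b),\qquad
G_x^*\vv a\times G_x^*\vv b=G_x(\vv a\times\vv b).
\end{equation}
Note also that $\|\vv v\times\vv w\|\le2\|\vv v\|\|\vv w\|$ for all $\vv v,\vv w\in\R^3$.

Let $u_0,u_1,u_2$ be the coordinates of a path $\vv u$, read downwards for the first kind and upwards for the second. Then $u_0$ is constant and
\begin{equation}\label{ode}
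u_1'=\alpha u_0,\qquad u_2'=\beta u_1,
\end{equation}
where $(\alpha,\beta)=(-LT,\,-TL^{-2}f'')$ for the first kind and $(\alpha,\beta)=(TL^{-2}f'',\,LT)$ for the second. Let $\alpha_0$ and $\beta_0$ be the minima of $|\alpha|$ and $|\beta|$ on $J$. For both kinds,
$$
\alpha_0\beta_0\ge c_1T^2/L,\qquad |\alpha|\le\kappa_1\alpha_0,\qquad |\beta|\le\kappa_2\beta_0,\qquad\text{where }\{\kappa_1,\kappa_2\}=\{1,\kappa\}.
$$

\begin{lemma}\label{growth}
Let $\vv u$ be a path with $\|\vv u\|\le M$ on a compact set $E\subset J$ of positive measure. Then
\begin{equation}\label{u0}
|u_0|\le\frac{6M}{\alpha_0|E|},\qquad |u_0|\le\frac{36M}{\alpha_0\beta_0|E|^2},
\end{equation}
and on any interval $B$ with $E\subset B\subset J$ we have
\begin{equation}\label{remez}
\|\vv u\|\le43\kappa\,(|B|/|E|)^2M.
\end{equation}
\end{lemma}

\begin{proof}
Cutting $E$ into three parts of equal measure, we find points $x_0<x_1<x_2<x_3$ of $E$ with consecutive gaps at least $|E|/3$. By \eqref{ode} and the Mean Value Theorem for $u_2$, there are $\xi\in(x_0,x_1)$ and $\xi'\in(x_2,x_3)$ with
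$$
|u_1(\xi)|,\ |u_1(\xi')|\le\frac{6M}{\beta_0|E|}.
$$
The Mean Value Theorem for $u_1$, on $[x_0,x_1]$ and on $[\xi,\xi']$, now gives the two bounds \eqref{u0}. Put $t=|B|/|E|\ge1$. Integrate $u_1'$ from $x_0$ using the first bound, and from $\xi$ using the second. This shows that on $B$
$$
|u_1|\le(1+6\kappa_1t)M\qquad\text{and}\qquad |u_1|\le\frac{(6+36\kappa_1t)M}{\beta_0|E|}.
$$
Integrating $u_2'$ from $x_0$ then gives $|u_2|\le(1+6\kappa_2t+36\kappa t^2)M$ on $B$. Since also $|u_0|\le M$, we obtain \eqref{remez}.
\end{proof}

\begin{lemma}\label{large}
Every path $\vv u$ satisfies $M:=\max_J\|\vv u\|\ge1/36$.
\end{lemma}

\begin{proof}
We use \eqref{TL}, and \eqref{u0} with $E=J$. Let $\vv u$ be of the first kind. If $q\ne0$, then $|u_0|\ge1/T$, so $6M\ge L|J|$ and $36M\ge c_1T|J|^2/L$. If $q=0$, the first non-zero coordinate shows that $M\ge\min\{L,T/L\}\ge1$.

Now let $\vv u$ be of the second kind. If $b_2\ne0$, then $|u_0|\ge L/T$, so $36M\ge c_1T|J|^2\ge8$. If $b_2=0$, then $u_2=T(b_0+b_1x)$, so $M\ge T\min\{1,|J|/2\}\ge1$.
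\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

Put $\sigma:=1/(360\kappa)$, so that $\ve<\sigma<1/36$. For a path $\vv u$ with $\|\vv u(x)\|<\ve$, let $B(\vv u,x)$ be the largest subinterval of $J$ containing $x$ on which $\|\vv u\|\le\sigma$. It is compact and has positive length. By Lemma~\ref{large} it is not the whole of $J$, so $\|\vv u\|=\sigma$ at one of its endpoints.

Let $x\in\cB$. The primitive paths $\vv u$ \emph{of either kind} with $\|\vv u(x)\|<\ve$ form a finite non-empty set. Choose one of them, $\vv u_x$, for which $B_x:=B(\vv u_x,x)$ is longest.

\medskip
\noindent\textbf{Claim.} \emph{If $\vv u_x$ and $\vv u_y$ are of the same kind and $B_x$ meets $B_y$, then $\vv u_x=\pm\vv u_y$, and hence $B_x=B_y$.}
\medskip

Suppose that $\vv u_x\ne\pm\vv u_y$. By symmetry we may take $|B_x|\le|B_y|$. Apply \eqref{remez} with $E=B_y$ and $B=B_x\cup B_y$ to get $\|\vv u_y\|\le172\kappa\sigma<\frac12$ on $B_x$. Being primitive, $\vv u_x$ and $\vv u_y$ are not proportional. So, by \eqref{cross}, $\vv u_x\times\vv u_y$ is a positive integer multiple of a primitive path $\vv w$ of the other kind, and
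$$
\|\vv w\|\le2\|\vv u_x\|\|\vv u_y\|<\|\vv u_x\|\qquad\text{on }B_x.
$$
Thus $\|\vv w(x)\|<\ve$, and $\|\vv w\|<\sigma$ on the compact interval $B_x\ne J$. It follows that $B(\vv w,x)$ is strictly longer than $B_x$. This contradicts the choice of $\vv u_x$ and proves the claim.

\medskip

Each $x\in\cB$ lies in the compact set $E_x:=\{z\in B_x:\|\vv u_x(z)\|\le\ve\}$, which has positive measure. Since $\|\vv u_x\|$ takes the value $\sigma$ on $B_x$, \eqref{remez} gives
$$
|E_x|\le(43\kappa\ve/\sigma)^{1/2}|B_x|=(43\cdot360\cdot2^{-20})^{1/2}|B_x|\le\tfrac18|B_x|.
$$
Consider those $x$ for which $\vv u_x$ is of a given kind. By the claim, the distinct intervals among their $B_x$ are disjoint, hence countable in number, and each $B_x$ determines $E_x$. So the union of these $E_x$ has measure at most $\frac18|J|$. There are two kinds, whence $|\cB|\le\frac14|J|$.\hfill$\boxtimes$

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}

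We use Minkowski's theorem on successive minima \cite[Chapter~VIII]{Cas} for the cube $[-1,1]^3$: \emph{a lattice of covolume $1$ in $\R^3$ contains linearly independent vectors $\vv v_1,\vv v_2,\vv v_3$ with $\|\vv v_1\|\le\|\vv v_2\|\le\|\vv v_3\|$ and $\|\vv v_1\|\|\vv v_2\|\|\vv v_3\|\le1$.} The fractions $p_1/q$ found below are interior to $J$, so we may assume that $J$ is closed.

\begin{lemma}\label{detect}
Suppose that $T=\gamma Q$ and $L$ satisfy \eqref{TL}. Let $\cP$ be the set of coprime integer triples $(q,p_1,p_2)$ such that $p_1/q$ is interior to $J$,
$$
\gamma^2Q<q\le Q\qquad\text{and}\qquad |f(p_1/q)-p_2/q|<KL/Q^2.
$$
Then the intervals $\{x:|x-p_1/q|\le1/(LT)\}$ with $(q,p_1,p_2)\in\cP$ cover a subset of $J$ of measure at least $\frac12|J|$.
\end{lemma}

\begin{proof}
Let $x\in J\setminus\cB$ lie at distance more than $\frac18|J|$ from both ends of $J$. By Theorem~\ref{t3}, such $x$ form a set of measure at least $\frac12|J|$. We show that $x$ is covered.

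Take $\vv v_1,\vv v_2,\vv v_3$ as above in the lattice $G_x\Z^3$. By \eqref{cross}, $\vv v_1\times\vv v_2$ is a non-zero vector of $G_x^*\Z^3$. Hence
$$
\ve\le2\|\vv v_1\|\|\vv v_2\|\le2/\|\vv v_3\|,
$$
so every $\vv v_i$ has norm at most $2/\ve$. Write $(6/\ve,0,0)$ as a real combination of the $\vv v_i$ and round the coefficients to the nearest integers. This moves the point by at most $3/\ve$, and so gives a non-zero vector $(u_0,u_1,u_2)=G_x(q,p_1,p_2)$ of the lattice with
$$
\max\{|u_1|,|u_2|\}\le u_0\le9/\ve.
$$
These inequalities survive division by $\gcd(q,p_1,p_2)$, so we may take the triple coprime. The norm of the vector is $u_0=q/T$, and it is at least $\ve$ because $x\notin\cB$. Thus $16\gamma^2Q\le q\le\frac9{16}Q$. The inequalities $|u_1|\le u_0$ and $|u_2|\le u_0$ say that
$$
\Big|\frac{p_1}q-x\Big|\le\frac1{LT},\qquad
\Big|\frac{p_2}q-f(x)-f'(x)\Big(\frac{p_1}q-x\Big)\Big|\le\frac L{T^2}.
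$$
As $1/(LT)\le\frac18|J|$, the point $p_1/q$ is interior to $J$. Finally, Taylor's formula gives
$$
\Big|f\Big(\frac{p_1}q\Big)-\frac{p_2}q\Big|\le\frac L{T^2}+\frac{c_2}{2L^2T^2}<\frac{(1+c_2)L}{T^2}=\frac{KL}{Q^2}.
$$
Hence $(q,p_1,p_2)\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By \eqref{hyp1}, $T=\gamma Q$ and $L=1$ satisfy \eqref{TL}. Put $n=\lfloor\delta Q/K\rfloor\ge\delta Q/(2K)$. For $1\le j\le n$ apply Lemma~\ref{detect} to the function $f+(2j-1-n)K/Q^2$, which belongs to $\cF(I;c_1,c_2)$. The covering intervals have length $2/T$. So there are at least $\frac14T|J|$ coprime triples with $0<q\le Q$, $p_1/q\in J$ and
$$
(2j-2-n)\frac K{Q^2}<\frac{p_2}q-f\Big(\frac{p_1}q\Big)<(2j-n)\frac K{Q^2}.
$$
These $n$ ranges are disjoint and lie in $[-\delta/Q,\delta/Q]$. Therefore $N_f(Q,\delta,J)\ge\frac14nT|J|\ge\gamma\delta Q^2|J|/(8K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
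Take $T=\gamma Q$ and $L=\delta Q/K$. Then $1\le L\le Q/K\le T$, and the other two conditions in \eqref{TL} are given by \eqref{hyp1} and \eqref{hyp2}. Since $KL/Q^2=\delta/Q$ and $1/(LT)=\rho$, the result follows from Lemma~\ref{detect}.
\end{proof}

\section{Comparison with the original statements}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $D=2^{43}3^{36}\kappa^7$ and $\mu=\max\{1,c_1\}$. Then $D\ge8\kappa\gamma^{-3}$ and $1+c_2\le2\kappa\mu$. By the definitions,
$$
c_0^{-1}=D\max\{c_1,c_1^{-2}\}\ge D\mu,\qquad
C_2=(\kappa^2c_1/4)^{1/3}c_0^{-1}\ge\tfrac12D\max\{c_1^{4/3},c_1^{-5/3}\}.
$$
Hence
\begin{equation}\label{compare}
c_0\le\gamma^2\qquad\text{and}\qquad \min\{C_1,C_2\}\ge\tfrac12D\mu\ge2K/\gamma.
\end{equation}
In particular $\delta Q\ge K$. As $|J|\le\frac12$, each of (a) and (b) gives $c_1Q|J|^2\ge16/(c_0c_1)\ge16D$. Multiplying this by $Q\ge C_2\ge\frac12Dc_1$ we get $(Q|J|)^2\ge8D^2$. Since $\gamma D\ge8$, this verifies \eqref{hyp1}. The bound for $N_f$ now follows from Theorem~\ref{t1} and \eqref{compare}.

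In case (a), the product of the two terms in \eqref{hyp2} is $c_1\gamma Q|J|^3\ge128\gamma D\ge1$. So Theorem~\ref{t2} applies, and \eqref{compare} gives the second assertion.
\end{proof}

\begin{example}\label{ex}\rm
We show that the covering statement fails in case (b). Let $f(x)=x^2$ on $I=[0,1]$, with $c_1=c_2=2$. Let $J=[\ell,2\ell]\subset I$, $Q\ell^2\ge1$, $\delta\le1$ and $\rho=C/(\delta Q^2)$, where $C>0$ is any constant. A triple in $\cR^0_f(Q,\delta,J)$ has $1\le p_1\le2\ell Q$ and $|p_2|\le5\ell^2Q$, so at most $22\ell^3Q^2$ pairs $(p_1,p_2)$ occur. Moreover,
$$
\Big|\frac{p_1}q-\frac{p_2}{p_1}\Big|=\frac q{p_1}\,\Big|\frac{p_1^2}{q^2}-\frac{p_2}q\Big|\le\frac{\delta}{\ell Q}.
$$
Thus $\Delta^0_f(Q,\delta,J,\rho)$ lies within $\delta/(\ell Q)+\rho$ of the numbers $p_2/p_1$, and
$$
\big|\Delta^0_f(Q,\delta,J,\rho)\big|\le44\Big(\delta Q|J|+\frac{C|J|^2}{\delta}\Big)|J|.
$$
Up to constants, the two terms in brackets are those of \eqref{hyp2}. Now take $\ell=Q^{-2/5}$ and $\delta=Q^{-7/10}$. For large $Q$ all hypotheses of Corollary~\ref{cor} hold, with condition (b), yet the covered proportion of $J$ is $O(Q^{-1/10})$.
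\end{example}

\begin{remark}\rm
The discrepancy can be traced to Subcase~(1b) in \cite[\S4.4]{BZ}, where the factors $|J|$ and $|J|^2$ in the lower bounds for a function and for its derivative are interchanged.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BD} V.~Beresnevich and S.~Datta, \emph{How close can rational points get to a manifold?}, arXiv:2610.06422.

\bibitem{BDV} V.~Beresnevich, D.~Dickinson and S.~Velani, \emph{Diophantine approximation on planar curves and the distribution of rational points}, Ann. of Math. (2) 166 (2007), 367--426.

\bibitem{BVVZ} V.~Beresnevich, R.~C.~Vaughan, S.~Velani and E.~Zorin, \emph{Diophantine approximation on curves and the distribution of rational points: contributions to the divergence theory}, Adv. Math. 388 (2021), 107861; arXiv:1809.06159.

\bibitem{BZ} V.~Beresnevich and E.~Zorin, \emph{Explicit bounds for rational points near planar curves and metric Diophantine approximation}, Adv. Math. 225 (2010), 3064--3087; arXiv:1002.2803.

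\bibitem{Cas} J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{DM} S.~G.~Dani and G.~A.~Margulis, \emph{Values of quadratic forms at integral points: an elementary approach}, Enseign. Math. 36 (1990), 143--174.

\bibitem{Hua} J.-J.~Huang, \emph{Rational points near planar curves and Diophantine approximation}, Adv. Math. 274 (2015), 490--515.

\bibitem{Hux} M.~N.~Huxley, \emph{The rational points close to a curve}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 357--375.

\bibitem{KM} D.~Y.~Kleinbock and G.~A.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) 148 (1998), 339--360.

\bibitem{Mar} G.~A.~Margulis, \emph{On the action of unipotent groups in a lattice space}, Math. USSR-Sb. 15 (1971), 549--554.

\bibitem{dS} N.~de Saxc\'e, \emph{Non-divergence in the space of lattices}, Groups Geom. Dyn. 17 (2023), 993--1003.

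\bibitem{VV} R.~C.~Vaughan and S.~Velani, \emph{Diophantine approximation on planar curves: the convergence theory}, Invent. Math. 166 (2006), 103--124.

\end{thebibliography}}

\end{document}
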